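# Mirror cloaks: vanishing mean resistance, and exact invisibility in any finite set of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve two open problems of Newtonian aerodynamics in every dimension $d\ge2$. First, the resistance of a body of given volume, averaged over all directions of motion, can be arbitrarily small. We find the exact least mean resistance of a body lying between two concentric balls when the ratio of the radii is below an explicit threshold. Second, for every finite set of directions, a ball can be enclosed in a slightly larger body, with finitely many smooth boundary pieces, that is exactly invisible in all these directions. The first result rests on a general theorem: every reversible, flux-preserving law of reflection and refraction can be approximated by finitely many flat mirrors.

## 1. Introduction

Throughout, $d\ge2$, $m=d-1$, and $B_r\subset\mathbb R^d$ is the closed ball of radius $r$ about the origin. A *body* is a compact set that is the closure of its interior and whose boundary consists of finitely many smooth pieces. It need not be connected. Particles, or light rays, reflect from it elastically.

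Let $\mathcal L$ be the space of oriented lines, with its invariant measure $\mu$. A ray arriving along $\ell\in\mathcal L$ is deflected by a body $D$ through an angle $\theta(\ell)\in[0,\pi]$. The *mean resistance*, or *visibility index*, of $D$ and its normalization are
$$\mathcal R(D)=\int_{\mathcal L}(1-\cos\theta)\,d\mu,\qquad \mathcal F(D)=\frac{\mathcal R(D)}{\mathcal R(B_1)}.$$
We have $\mathcal F(LD)=L^m\mathcal F(D)$. Write $\mathbb E$ for the average over the lines meeting $B_1$. For $D\subset B_1$,
$$\mathcal F(D)=\tfrac{d+1}{4}\,\mathbb E(1-\cos\theta).\tag{1}$$

A body is *invisible in the direction $v$* if almost every ray arriving with direction $v$ leaves, after finitely many reflections, along its original oriented line. Its resistance in that direction is then zero.

### Previous results

For one direction of motion, Newton's problem for non-convex bodies is well understood. Under the single impact assumption it was solved for plane hollows by Akopyan and Plakhov [1], and for bodies in space by Plakhov [9], who used Besicovitch's construction. With several impacts the resistance can be zero [2]. Much less is known when there are many directions.

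*Mean resistance.* Roughening a convex body can multiply its mean resistance by $0.9878\ldots$ for $d=2$ and by $0.9694\ldots$ for $d=3$, and by no smaller factor [8]. For bodies in $B_1$ of volume $a|B_1|$, Plakhov [10] proved a lower bound of order $a^3$. Plakhov and Roshchina [15] improved it to order $a^2$. Their only upper bound, of order $a^{(d-1)/d}$, comes from a rough ball. They ask whether the infimum of $\mathcal F$ over all bodies of given volume is zero. Karasev, Petrunin and Plakhov [6] record this question as open in 2026.

*Invisibility.* There are bodies invisible in one direction [2], and in two orthogonal directions in $\mathbb R^3$ [12]. The paper [12] asks about three or more directions. Sets with infinitely many pieces can be invisible in two directions in the plane and three in space [13]. In the plane, such sets can also be invisible in any finite set of directions whose mutual angles are rational multiples of $\pi$ [11]. No plane body is invisible in infinitely many directions [14].

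### New results

Put $\kappa=\int_0^\pi\sin^{d-1}u\,du$. Thus $\kappa=2$ for $d=2$ and $\kappa=\pi/2$ for $d=3$.

**Theorem 1.** *Let $0<r<1$ and $\theta_0=\kappa r^{d-1}$. Suppose that $\theta_0\le\pi/4$ and $(d-2)\tan^2\theta_0\le1$. Then*
$$\inf\{\mathcal F(D):B_r\subset D\subset B_1\}=\frac{d+1}{4}\bigl(1-\cos(\kappa r^{d-1})\bigr).$$
*The infimum is approached by polyhedral bodies, which can be taken connected if $d\ge3$.*

In space the infimum is $1-\cos(\pi r^2/2)$ for all $r\le1/\sqrt2$, whereas the bare ball has $\mathcal F(B_r)=r^2$.

**Corollary.** *For every $d\ge2$, the infimum of the mean resistance over bodies of given volume is zero. So is the infimum over bodies containing a given ball. For $d\ge3$ both statements hold among connected bodies.*

Indeed, by scaling, the infimum over $B_1\subset D\subset B_L$ is asymptotic to $\frac{d+1}{8}\kappa^2L^{1-d}$ as $L\to\infty$. Shrinking such a body to the volume of $B_1$ only lowers $\mathcal F$.

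**Theorem 2.** *For every finite set $V\subset S^{d-1}$ and every $0<r<1$, there is a body $D$ with $B_r\subset D\subset B_1$ that is invisible in every direction of $V$. The rays with these directions make a bounded number of reflections, all from pieces of hyperplanes and paraboloids. If $d\ge3$, then $D$ can be taken with connected interior.*

By [14], the finiteness of $V$ is necessary in the plane.

The tool behind Theorem 1 is Theorem 3, stated in Section 2. It extends the approximation theorems for opaque rough surfaces [3, 8] to surfaces that also transmit and refract light. Section 3 proves Theorem 1. Section 4 proves Theorem 2 and is independent of Sections 2 and 3.

We do not determine the infimum in Theorem 1 for larger $r$, or the exact infimum for a prescribed volume inside a prescribed ball.

## 2. Mirrors can imitate any reversible optical surface

### 2.1. Screens

A *screen* is a convex $m$-dimensional polytope $\Sigma\subset\mathbb R^d$, with unit normal $n$, together with a measurable family of maps $T_x:S^{d-1}\to S^{d-1}$, $x\in\Sigma$. A ray arriving at $x$ with velocity $v$ leaves with velocity $T_xv$. Each $T_x$ must be a bijection modulo null sets, must preserve the *flux measure* $|v\cdot n|\,dv$, and must be reversible:
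$$T_x(-T_xv)=-v.$$
A *mirror* is a screen that reflects specularly on both sides. A *system* is a finite family of screens whose pairwise intersections have zero area.

The motion in a system $Y$ preserves $dx\,dv$. The total flux through its screens is finite, so by the usual recurrence argument almost every incoming ray leaves after finitely many encounters. This defines a measure-preserving scattering map $S_Y:\mathcal L\to\mathcal L$. Distinct trajectories are disjoint in phase space, which gives Santaló's inequality:
$$\int_{\mathcal L}\int h(x(t),v(t))\,dt\,d\mu\le\iint h\,dx\,dv\qquad(h\ge0).\tag{2}$$
The same standard facts hold for the billiard outside a body.

Write $Y_k\to Y$ if the screens of $Y_k$ lie within distance $o(1)$ of those of $Y$ and $S_{Y_k}\to S_Y$ in measure. Call $Y$ *attainable* if it is a limit of systems of mirrors. By a diagonal argument, a limit of attainable systems is attainable.

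**Theorem 3.** *Every system of screens is attainable.*

We first reduce the theorem to a single screen.

**Lemma 1 (substitution).** *Let $Y=\{\Sigma_1,\dots,\Sigma_N\}$, and let $X_{i,k}\to\{\Sigma_i\}$ for each $i$. Then $\bigcup_iX_{i,k}\to Y$.*

Here overlaps of positive area are removed by arbitrarily small translations of the $X_{i,k}$. Screens that are not being replaced can be left in place.

*Proof.* Choose convex neighbourhoods $U_{i,k}$ of $\Sigma_i$ that contain $X_{i,k}$ and shrink to $\Sigma_i$. Their volumes tend to zero. By (2), the time that a ray of the system $X_{i,k}$ spends in $U_{i,k}$ tends to zero in measure.

Almost every trajectory of $Y$ has a finite itinerary $i_1,\dots,i_n$. Each of its encounters is transversal and occurs at an interior point of one screen that lies on no other screen. Fix the itinerary. The successive lines of the trajectory are
$$\ell_j=S_{\Sigma_{i_j}}\circ\dots\circ S_{\Sigma_{i_1}}(\ell).$$
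Define $\ell_{j,k}$ in the same way using the maps $S_{X_{i,k}}$. By Lusin's theorem, composition of measure-preserving maps is continuous for convergence in measure. Hence $\ell_{j,k}\to\ell_j$ in measure.

The map $\ell\mapsto\ell_{j-1,k}$ preserves measure. So, outside a set of measure $o(1)$, the passage of $\ell_{j-1,k}$ through $X_{i_j,k}$ takes time $o(1)$ and stays within $o(1)$ of the $j$-th encounter point. These passages and the segments joining them follow the original trajectory closely, so they have no further encounters with the sets $U_{i,k}$. They therefore form the trajectory in $\bigcup_iX_{i,k}$, whose last line is $\ell_{n,k}$. Finitely many itineraries account for all but an arbitrarily small measure of rays. ∎

In particular, we may *stack* attainable screens on parallel copies of one polytope and let the gaps tend to zero.

### 2.2. Selective mirrors

Use coordinates $(y,z)\in\mathbb R^m\times\mathbb R$, with $\Sigma\subset\{z=0\}$ horizontal. The *slope* of a velocity $v$ is $s=v_y/v_z\in\mathbb R^m$. For a measurable set $A=-A\subset\mathbb R^m$, the *$A$-mirror* reflects the rays with slope in $A$ and lets all others pass. Direction-selective sets of mirrors in the plane, related to Falconer's digital sundial, appear in the work of Burdzy and Kulczycki [4].

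We need a Perron tree with a disjointness property. The digit construction below is classical; compare [7].

**Lemma 2.** *Let $I,J$ be disjoint closed arcs of directions of unoriented lines in the plane. There are $c>0$, a rectangle $Q$, and for each $n$ a family $\mathcal T_n$ of $2^n$ horizontal segments of length $c2^{-n}$ in $Q$, such that:*

1. *no line with direction in $J$ meets two of the segments;*
2. *the projection of their union along any direction in $I$ has length $O(1/n)$, uniformly on $I$.*

*Proof.* Choose linear coordinates $(x_1,x_2)$ and $\gamma>0$ so that the directions of $I$ and $J$ have the form $(s,1)$, with $s\in[0,1-\gamma]$ and $s\in[1+\gamma,1/\gamma]$ respectively. The centres of the segments are the points
$$\sum_{j=1}^n e_j2^{-j}\,(j/n,\,1),\qquad e\in\{0,1\}^n.$$
The projection $sx_2-x_1$ sends them to $\sum_j e_j2^{-j}(s-j/n)$.

For directions in $J$, the coefficients $s-j/n$ decrease and are at least $\gamma$. If two strings first differ at place $k$, their projections differ by at least
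$$(s-k/n)\Bigl(2^{-k}-\sum_{k<j\le n}2^{-j}\Bigr)\ge\gamma2^{-n}.$$
This gives property 1 when $c$ is small.

For directions in $I$, put $k=\lfloor ns\rfloor$. The digits after place $k$ contribute at most $\sum_{j>k}2^{-j}(j-k)/n\le2^{1-k}/n$. So the projected segments lie in $2^k$ intervals of length $O(2^{-k}/n+2^{-n})$. Since $k\le(1-\gamma)n$, property 2 follows. ∎

**Lemma 3.** *Let $\xi\in\mathbb R^m$ be a unit vector and let $a>0$. For $A=\{|\xi\cdot s|<a\}$ and for $A=\{|\xi\cdot s|>a\}$, the $A$-mirror is a limit of systems of horizontal mirrors.*

*Proof.* We first work in the plane. Fix a small $\delta>0$. Apply Lemma 2 to the arcs $\{|s|\le a-\delta\}$ and $\{|s|\ge a+\delta\}\cup\{\infty\}$, taking for $J$ the one whose finite slopes lie in $A$. We consider only slopes in $I\cup J$ with $\delta\le|s|\le1/\delta$.

*One row.* Choose $L>c$ so large that no line with such a slope meets two of the rectangles $Q+(jL,0)$, $j\in\mathbb Z$. A *row* consists of the families $\mathcal T_n+(u+jL,0)$, where the phase $u$ is uniform in $[0,L]$. By property 1, a given ray with slope in $J$ hits the row with probability $q=c/L$. Since $J=-J$, it is then reflected exactly once. Note that $q$ does not depend on $n$.

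*Many rows.* Consider a walker among $N$ rows who reverses with probability $q$ at each encounter, independently. The probability $t_N$ of passing through all the rows satisfies $1/t_{N+1}=1/t_N+q/(1-q)$, so $t_N\to0$. Choose $N$, and then $K$, so that with probability at least $1-\delta$ the walker leaves on the starting side after at most $K$ encounters.

Place rows at heights $M^2,2M^2,\dots,NM^2$. Cut each row into blocks of length $M$, choose the phase independently in each block, and keep only the copies of $\mathcal T_n$ whose rectangles lie inside their block.

Horizontal velocity is conserved. So for $j\le K$, the $j$-th encounter of a ray with a row occurs at horizontal position
$$y_0\pm(j-1)|s|M^2+O(1),$$
where $y_0$ is the position at which it reaches the first row. The error bound is independent of $M$ and $n$. For large $M$ these positions lie in distinct blocks. Except for a periodic set of $y_0$ of density $O(1/M)$, they are also too far from the block ends for the discarded copies to matter. Each encounter then uses a fresh uniform phase, and a ray with slope in $J$ performs exactly the walk above for its first $K$ encounters.

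Fix $M$ so that the exceptional density is below $\delta$. Finally, by property 2, choose $n$ so large that a ray with slope in $I$ misses all the rows with probability at least $1-\delta$.

*Passing to the limit.* In $\mathbb R^d$, put this configuration in the vertical plane containing $\xi$ and take its product with the orthogonal complement of that plane. Scale by $h$ and intersect the mirrors with $\Sigma\times\mathbb R$. The rays described above travel a distance $O(h)$ among the mirrors. So their displacement and the effect of the truncation vanish as $h\to0$. Letting $h\to0$ and then $\delta\to0$, the expected measure of wrongly treated lines tends to zero. At each stage, choose phases that do at least as well as the expectation. ∎

A *selective mirror* is a screen that reflects a given measurable set of the lines crossing it and lets the others pass. This set must be invariant under reversal and under reflection in the screen.

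**Lemma 4.** *Every selective mirror is attainable.*

*Proof.* Let $\mathcal A$ be the class of symmetric sets $A$ such that the $A$-mirror on every horizontal polytope is a limit of systems of horizontal mirrors. This class is closed under limits in flux measure. It is closed under unions, by stacking.

It is also closed under intersections. Take horizontal mirrors approximating the $A_1$-mirror and replace each by an $A_2$-mirror. Slopes change only in sign. So the new system acts as before on slopes in $A_2$ and is transparent to the rest. It therefore approximates the $(A_1\cap A_2)$-mirror, and Lemma 1 applies.

Up to null sets, the family in Lemma 3 is closed under complements. Hence $\mathcal A$ contains the $\sigma$-algebra generated by the functions $|\xi\cdot s|$. These determine $s$ up to sign and generate all symmetric Borel sets.

Finally, a general selective mirror is a limit of systems obtained by subdividing $\Sigma$ and using a constant set $A$ on each cell. ∎

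### 2.3. Refractors

Let $S^+$ be the open upper hemisphere, with flux measure $\nu$. For a $\nu$-preserving bijection $g$ of $S^+$, the *$g$-refractor* is the screen with law $v\mapsto gv$, $-gv\mapsto-v$ for $v\in S^+$.

**Lemma 5.** *Every refractor is attainable.*

*Proof.* Stacking refractors composes the maps $g$. Identify $(S^+,\nu)$ with an interval. By Halmos's weak approximation theorem [5], permutations of equal subintervals are dense among measure-preserving bijections in the weak topology, which is that of convergence in measure. Permutations are products of transpositions. So we may assume that $g$ is an involution that exchanges two disjoint sets $C$ and $gC$ and fixes everything else.

Let $\mathbb Z^m$ act by horizontal translations. Modulo this action, the upward lines form the space $\mathbb T^m\times S^+$, with finite measure $dy\,d\nu$.

**Claim.** Let $U,U'$ be disjoint $\mathbb Z^m$-invariant sets of upward lines, both of positive measure. Then there are a reflection $\sigma$ in a hyperplane $H$ and a set $E\subset U$ of positive measure with $\sigma E\subset U'$. Moreover, $E$ and $\sigma E$ inject into the quotient, and the lines of $E$ cross $H$ inside a bounded polytope.

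To prove this, discard null sets so that every point of $U$ and of $U'$ is a density point of its set. Parametrize lines by intercept and slope. The function
$$f_z(y)=\int\mathbf 1_U(y-zs,s)\,d\nu(s)$$
measures the lines of $U$ through $(y,z)$. Its Fourier coefficients on $\mathbb T^m$ are
$$\int\widehat{\mathbf 1_U}(k,s)\,e^{-2\pi iz\,k\cdot s}\,d\nu(s).$$
For $k\ne0$ they tend to zero as $z\to\infty$, by the Riemann–Lebesgue lemma. By Cauchy–Schwarz and Parseval they are dominated by a fixed square-summable sequence. So $f_z$ tends in $L^2$ to a positive constant. The same holds for $U'$.

Hence some point lies on both a line $\ell\in U$ and a line $\ell'\in U'$. Their directions $v,v'$ differ. Let $H$ be the hyperplane through this point with normal $v-v'$. The reflection $\sigma$ in $H$ is a measure-preserving diffeomorphism of $\mathcal L$ taking $\ell$ to $\ell'$. Thus $U\cap\sigma U'$ has density one at $\ell$. Its intersection with a small neighbourhood of $\ell$ is the required set $E$. This proves the claim.

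Now fix $\varepsilon>0$. Partition $C$ into finitely many sets $C_i$ such that $C_i$ and $gC_i$ have diameter below $\varepsilon$. Let $U_i$ and $U_i'$ be the sets of lines with directions in $C_i$ and $gC_i$. They have equal measure in the quotient.

We use the standard exhaustion argument of ergodic theory. For each $i$, take a maximal family of pairs $(E,\sigma)$ as in the claim, with all the sets $E\subset U_i$ and $\sigma E\subset U_i'$ disjoint in the quotient. The family is countable. The uncovered parts of $U_i$ and $U_i'$ have equal measure, so by the claim both are null. Keep finitely many pairs, leaving total measure less than $\varepsilon$ uncovered in the quotient.

For each pair, put in $H$ a selective mirror that reflects exactly the lines of $E\cup\sigma E$ and their reversals. Add all its $\mathbb Z^m$-translates. Coplanar mirrors that overlap are merged and subdivided. Every line is selected by at most one mirror, and its reflection is selected by the same one. So a ray on a selected line is reflected exactly once, into a direction within $\varepsilon$ of the one prescribed by the refractor. All other rays pass straight through.

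These mirrors lie in a slab of finite thickness. Scale by $h$ and keep those within distance $\sqrt h$ of $\Sigma$. The resulting systems are attainable by Lemmas 1 and 4. They tend to the $g$-refractor as $h\to0$ and then $\varepsilon\to0$. ∎

### 2.4. Proof of Theorem 3

By Lemma 1 it suffices to treat one screen. Approximating $x\mapsto T_x$ in measure by step functions, we may assume that its law $T$ is constant.

Put $\iota(u)=T(-u)$. Reversibility says that $\iota$ is a flux-preserving involution of the sphere. We may assume that it has almost no fixed points. Otherwise, cut the fixed set into small pieces and exchange two halves of each, which changes $\iota$ arbitrarily little.

Let $R^\pm$ be the sets of points of the upper and lower hemispheres that $\iota$ keeps in their own hemisphere. Their complements in the hemispheres are exchanged by $\iota$, so $R^+$ and $R^-$ have equal flux. Choose a symmetric set of slopes $A$ with this flux, and let $\iota_A$ be the involution of the $A$-mirror.

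Split each of $R^\pm$ into two halves exchanged by $\iota$, and do the same for $\iota_A$. Nonatomic standard measure spaces of equal mass are isomorphic. Hence $\iota$ is conjugate to $\iota_A$ by a flux-preserving bijection that maps each hemisphere to itself. Stacking one refractor above the $A$-mirror and one below performs exactly such a conjugation. Lemmas 1, 4 and 5 finish the proof. ∎

## 3. Proof of Theorem 1

The idea is that no coating can reduce the mean deflection angle caused by a ball. Resistance, however, is quadratic in small angles, so it pays to share the deflection equally among all rays.

For a line at distance $p\le1$ from the origin, put $t=p^m$. Under $\mathbb E$, the variable $t$ is uniform on $[0,1]$. The line makes the angle $\beta(t)=\arccos t^{1/m}$ with the unit sphere, and
$$\mathbb E(2\beta)=2\int_0^{\pi/2}\cos^mu\,du=\kappa.$$
The *angle swept* by a path is the length of its radial projection to the unit sphere. A chord of $B_1$ sweeps $2\beta$.

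### 3.1. Lower bound

Let $B_r\subset D\subset B_1$. Suppose that a ray enters $B_1$ at $x$ with velocity $v$ and leaves at $x'$ with velocity $v'$. Let $\beta,\beta'$ be its angles with the sphere at these points, and let $\psi$ be the angle swept in between. The spherical triangle inequality along $-x,v,v',x',x$ gives
$$\pi\le(\pi/2-\beta)+\theta+(\pi/2-\beta')+\psi.$$
Thus $\theta\ge\beta+\beta'-\psi$. Since scattering preserves measure, $\mathbb E(\beta+\beta')=\kappa$.

Apply (2) to the angular speed $|x\wedge v|/|x|^2$, restricted to $B_1\setminus B_r$. By homogeneity, its integral over $B_r\times S^{d-1}$ is $r^m$ times its integral over $B_1\times S^{d-1}$. The latter is the integral of the angles swept by the chords. Hence $\mathbb E\psi\le(1-r^m)\kappa$, and
$$\mathbb E\theta\ge\kappa r^m=\theta_0.\tag{3}$$

Next, for all $\theta\in[0,\pi]$,
$$1-\cos\theta\ge1-\cos\theta_0+(\theta-\theta_0)\sin\theta_0.\tag{4}$$
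On $[0,\pi/2]$ this follows from convexity. On $[\pi/2,\pi]$ the left side is concave, so it remains to check $\theta=\pi$. There the difference of the two sides is $1+\cos\theta_0-(\pi-\theta_0)\sin\theta_0$. This decreases in $\theta_0$ on $[0,\pi/4]$ and exceeds $0.04$ at $\pi/4$.

Formulas (1), (3) and (4) give the lower bound.

### 3.2. The angles to be swept

Let $\alpha(t)$ be the angle swept inside $B_1$ when the only obstacle is $B_r$. Then $\alpha=2\beta$ for $t\ge r^m$, and $\alpha=2\beta-2\arccos(p/r)$ for $t<r^m$. Hence $\int_0^1\alpha=\kappa-\theta_0$.

A planar path that circles the origin in one sense, enters at angle $\beta$, sweeps $\psi$, and leaves at angle $\beta'$ has its direction turned by $\beta+\beta'-\psi$. We want this to equal $\theta_0$ for every ray.

Put $t_0=\cos^m\theta_0$ and define
$$\tau(t)=\begin{cases}t,&t\le t_0,\\1+t_0-t,&t>t_0,\end{cases}\qquad a(t)=\beta(t)+\beta(\tau(t))-\theta_0.$$
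A ray entering with parameter $t$ is to sweep $a(t)$ and leave with parameter $\tau(t)$. We claim that
$$0\le a\le2\beta,\qquad\int_0^1a=\int_0^1\alpha.\tag{5}$$

The equality holds because $\tau$ preserves measure. The inequalities are clear for $t\le t_0$. For $t>t_0$, both $\beta=\beta(t)$ and $\beta'=\beta(\tau(t))$ are at most $\theta_0$, so $a\le\beta$. The increasing function $G(u)=1-\cos^mu$ satisfies $G(\beta)+G(\beta')=G(\theta_0)$. It is convex on $[0,\theta_0]$, because $(d-2)\tan^2\theta_0\le1$. As $G(0)=0$, it is superadditive there. This forces $\beta+\beta'\ge\theta_0$, proving (5).

### 3.3. Redistributing pieces of trajectories

Fix $\eta>0$. Choose radii $1=\rho_0>\dots>\rho_K>\rho_{K+1}=r$, with $\rho_0^m,\dots,\rho_K^m$ rational. Let $\lambda_k(t)$ be the part of $\alpha(t)$ swept in the layer $\rho_{k+1}<|x|<\rho_k$. These functions are continuous. Take the layers so thin that $\lambda_k\le\eta$ for all $k$.

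Take a large $N$ such that $N\rho_k^m$ is an integer for $0\le k\le K$. Divide $[0,1]$ into $N$ equal intervals, called *cables*. We use the same word for the trajectories around the bare ball whose parameters lie in one interval.

If cable $i$ enters layer $k$, its part in that layer is the *loop* $(i,k)$. A loop begins on the sphere of radius $\rho_k$ heading inward, and ends on that sphere heading outward. If the cable also enters layer $k+1$, the loop consists of a descending arc and an ascending arc. Otherwise we regard it as a single arc.

The *weight* of the loop $(i,k)$ is the mean of $\lambda_k$ over cable $i$. Let $a_i$ be the mean of $a$ over cable $i$. By (5), the total weight of all loops is $\sum_ia_i$.

**Allocation.** First give each cable $i$ the longest initial string of its own loops whose total weight is at most $a_i$. Call the cable *hungry* while its total is below $a_i-\eta$.

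A hungry cable has received all its own loops, so the mean of $\alpha$ over it is less than $a_i$. By (5) it must meet $\{t<r^m\}$. It therefore reaches all the spheres $\rho_0,\dots,\rho_K$.

As long as there are both a hungry cable and an unassigned loop, give that loop to that cable. The total $b_i$ of cable $i$ never exceeds $a_i$. If the loops run out, then $\sum b_i=\sum a_i$, and so $b_i=a_i$ for all $i$. In either case we finish with
$$a_i-\eta\le b_i\le a_i\qquad\text{for all }i.\tag{6}$$

**Routes.** Let $\tau_N$ reverse the order of the cables contained in $[t_0,1]$ and fix the other cables. A ray entering in cable $i$ is routed as follows.

- It descends through the loops of its own cable that it has kept.
- On first reaching the sphere $\rho_k$, it runs in turn through any additional loops of layer $k$ assigned to it. In such a loop with two arcs, it is switched at the bottom from the descending arc to the ascending one.
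- At the bottom of its own last loop it turns around, and it ascends through its own loops.
- It leaves the unit sphere in cable $\tau_N(i)$. If it has no loops, it leaves at once.

Each arc is used at most once. So at each sphere the routes define a partial injection from arriving pairs (cable, inward or outward) to departing pairs. Extend it to a permutation.

**Laws on the spheres.** At a point $x$ with $|x|=\rho_k$, a velocity $v$ is described by three data: the direction $\omega$ of its tangential component, the parameter $t\in[0,\rho_k^m]$, and the sign of its radial component. The flux measure is proportional to $d\omega\,dt$.

Call $v$ *positive* if $x_1v_2-x_2v_1>0$. At a given $x$ this depends only on $\omega$, and it is preserved in free flight and by reflection from $B_r$. On positive velocities, let $T_x$ keep $\omega$ and apply the permutation above, moving $t$ from one cable to another by translation. On negative velocities, define $T_x$ by reversibility. This law is reversible and preserves flux. It is continuous in $(x,v)$ outside a closed null set.

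A positive ray stays in one plane through the origin, circles the origin in one sense, and follows its route. Since each loop is used at most once, the mean absolute difference between the angle swept and $b_i$ is at most
$$\sum_k\max_i\ \operatorname{osc}_{\text{cable }i}\lambda_k.$$
This tends to zero as $N\to\infty$. Also, the exit parameter tends to $\tau(t)$, and the step function with values $a_i$ tends to $a$, almost everywhere. Negative trajectories are reversals of positive ones. So (6) gives
$$\mathbb E|\theta-\theta_0|\le\eta+o(1)\qquad(N\to\infty).\tag{7}$$

### 3.4. Passing to a body

Fix $N$. Replace each sphere, including the mirror $\partial B_r$, by the boundary of a circumscribed polytope with small facets. Choose the points of tangency off $\{x_1=x_2=0\}$, and give each facet the constant law of its point of tangency. Shrink the outermost polytope slightly, so that it lies in the interior of $B_1$.

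Almost every trajectory has finitely many encounters with the spheres, all transversal and at continuity points of the laws. So the scattering maps converge almost everywhere as the polytopes tend to the spheres.

By Theorem 3 and Lemma 1, we can now replace all screens outside the innermost polytope by finitely many mirrors in the interior of $B_1$, with an arbitrarily small change of the scattering map in measure.

Fill in the innermost polytope and thicken each mirror to a thin prism. If $d\ge3$, also join the pieces by thin polyhedral rods along finitely many segments, which almost every trajectory misses. As the thickness tends to zero, almost every trajectory converges.

By (7), we obtain polyhedral bodies $B_r\subset D\subset B_1$, connected if $d\ge3$, for which $\mathbb E|\theta-\theta_0|$ is arbitrarily small. With (1), this proves Theorem 1. ∎

## 4. Proof of Theorem 2

Assume that $V=-V$. We capture all the light that arrives at a polytope with directions in $V$, separate it by direction, and compress it into thin beams. We then connect each ray to the ray arriving along the same line from the opposite end.

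A *beam* is a family of parallel rays whose cross-section is a convex $m$-dimensional polytope. We ignore null sets of rays, such as those that hit edges. In this section mirrors are used on one side only. The body is defined in Step 5, by filling in the dark space behind them.

**Lemma 6 (funnels).** *Let $F$ be a convex $m$-dimensional polytope at height $H$ above a point $a$, and let $0\le p<z_0<H$. Cut the pyramid $\operatorname{conv}(F\cup\{a\})$ at height $z_0$, keep the upper part, and make its lateral faces mirrors. Call its lower face the neck.*

*Every ray entering through $F$ along a line at distance at most $p$ from $a$ descends strictly and reaches the neck after a uniformly bounded number of reflections. The distance from $a$ to its line does not change.*

*Proof.* Let $b$ be the point of the current line nearest to $a$. Reflection in a hyperplane through $a$ preserves $|b-a|$ and the signed distance along the ray to $b$. So the height of $b$ is always at most $p$.

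Initially the ray descends from height $H$, so $b$ lies ahead. The ray cannot reach $b$ while its height is at least $z_0$. Hence $b$ stays ahead, and lower than the ray by at least $z_0-p$. The downward speed is therefore bounded below.

The bound on the number of reflections is Sinai's theorem [16]: in a convex polyhedral cone, the number of reflections of a billiard trajectory is bounded by a constant depending only on the cone. ∎

Splitting the rays by itinerary, we see that such a funnel turns finitely many beams into finitely many beams, moving cross-sections isometrically.

### Step 1. Capturing the light

For each $n\in S^{d-1}$ choose $\rho_n\in(0,\arccos r)$ such that
$$\angle(v,n)<\pi/2-2\rho_n\qquad\text{for all }v\in V\text{ with }v\cdot n>0.$$
Finitely many of the open caps with centre $n$ and radius $\rho_n$ cover the sphere. Let $P$ be the intersection of the corresponding half-spaces $\{x\cdot n\le\cos\rho_n\}$. It is convex, contains $B_r$ in its interior, and misses the unit sphere. So it is a polytope inside $B_1$.

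Let $F$ be a facet with outer normal $n$, and let $x\in F$. Then $\angle(x,n)<\rho_n$. If $v\in V$ and $v\cdot n>0$, then $\angle(x,v)<\pi/2-\rho_n$. So the line through $x$ with direction $\pm v$ is at distance less than $\cos\rho_n$ from the origin. In other words:

> Every line with direction in $V$ that crosses $F$ transversally is closer to the origin than the hyperplane of $F$ is.

By compactness, this remains true, uniformly, if the origin is replaced by a nearby point $a_F$ in the interior of $K_F=\operatorname{conv}(F\cup\{0\})$. Attach to $F$ a shallow funnel with apex $a_F$. Apart from $F$ itself, it lies in $\operatorname{int}K_F\setminus B_r$. By Lemma 6, all light entering through $F$ leaves the neck in finitely many descending beams.

Choose a hyperplane $\Pi$ slightly below the neck and nearly parallel to it, with the funnel strictly above $\Pi$. All these beams cross $\Pi$. A generic tilt ensures that none is perpendicular to it. The lit part of $\Pi$ is a compact subset of $\operatorname{int}K_F\setminus B_r$ lying strictly below the hyperplane of the neck.

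### Step 2. Separating the directions

Call $\Pi$ horizontal. We build a device in the vertical column under $Q=[-1,1]^m$ that handles all rays entering $Q$ with the finitely many directions just found. We then cover the lit part of $\Pi$ by cubes of a fine grid and put a scaled copy of the device under each cube. If the grid is fine enough, all the copies lie in $\operatorname{int}K_F\setminus B_r$, below the hyperplane of the neck.

*A second funnel.* Take an apex at depth $H$ under the centre of $Q$. A line through $Q$ at angle $\varphi\in(0,\pi/2)$ to the vertical has distance $H\sin\varphi+O(1)$ from the apex. For large $H$, all these distances lie in a compact subinterval of $(\sqrt m,H)$. Lemma 6 gives a funnel with neck $\lambda Q$, where $\lambda<1$. No outgoing ray is vertical, since a vertical line through the neck passes within $\sqrt m$ of the apex.

*A leaking pipe.* Attach to the neck a vertical mirror pipe with cross-section $\lambda Q$. Its walls only change the signs of horizontal velocity components. So the directions in the pipe belong to a finite set $W$ of descending, non-vertical vectors, which does not depend on the length of the pipe.

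Let $\eta>0$ be small, and divide the neck into very small cubes. Consider one cube and one direction $w\in W$, and choose a horizontal coordinate $j$ with $w_j\ne0$. By unfolding, the rays starting in this cube with direction $w$ hit the wall $y_j=\lambda$ at arbitrarily large depths. For each $k$, their $k$-th hits on this wall form a set whose diameter is at most a constant times that of the cube. The constant does not depend on $k$.

Cut in the wall a convex polyhedral hole, of diameter at most $\eta$, containing one such set. Do this for every cube and every $w$. Choose the depths so that the holes are separated vertically by at least $2$ from each other and from the neck. End the pipe below the last hole. Every ray leaves through a hole, either its own or an earlier one.

*Stations.* Fix a point $o$ in a hole, and put $R=(1-\lambda)/2$. Consider the half-ball of radius $R$ about $o$ on the outer side of the wall. It lies inside the column, and the half-balls of different holes are disjoint.

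For each $w\in W$ pointing out of this wall, the light leaving the hole with direction $w$ stays within $\eta$ of the ray $o+\mathbb R_+w$. Its *station* is the ball of radius $2b$ about $c=o+\frac R2w$. Choose $b$, depending only on $W$ and $R$, so that each station lies in the interior of the half-ball and at distance more than $10b$ from the other rays $o+\mathbb R_+w'$. We choose $\eta\ll b$. Then each station receives light of a single direction.

### Step 3. Compressing the beams

In each station choose a unit vector $u\perp w$ and put $f=c+bu$. The *primary mirror* is the piece of the paraboloid
$$|x-f|+(x-f)\cdot w=b$$
cut out by the prism over the hole in direction $w$. It reflects the incoming light toward its focus $f$.

The *secondary mirror* is the image of the primary under the homothety with centre $f$ and a small ratio $\varepsilon$. It lies outside the incoming prism. Its convex side reflects the light back into direction $w$.

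The pair of mirrors scales cross-sections by $\varepsilon$. We use the same $\varepsilon$ in all stations. All the light now travels in finitely many *thin beams*, within $O(\varepsilon)$ of the *axes* $f+(0,b]w$. Each stage of the motion is reversible, so the thin beams along one axis have cross-sections with disjoint interiors.

Let $\Lambda_0$ be the union of the following closed sets:

- all the solid funnels and solid pipes;
- the light between the first necks and the hyperplanes $\Pi$;
- the prisms from the holes to the primary mirrors;
- the cones from the primary mirrors to their foci.

This set does not depend on $\varepsilon$. Let $O$ be the component of $\operatorname{int}P\setminus(\Lambda_0\cup B_r)$ that contains a thin shell around $B_r$.

**Claim.** The set $O$ contains all the axes. It also contains the points just behind the funnel walls, the pipe walls and the primary mirrors.

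Indeed, from the lateral boundary of a pyramid $K_F$ we reach the shell by moving toward the origin. From the lateral boundary of a column, below $\Pi$, we descend past the pipes and then move toward the origin. It remains to reach one of these boundaries.

From an axis, or from the back of a primary mirror, move in direction $w$ out of the half-ball, and then along the outer normal of the pipe wall. From the back of a pipe wall, move along its outer normal. If the starting point is in a half-ball, first slide out of it along the wall, away from the hole. From the back of a funnel wall, move outward parallel to the mouth of the funnel. None of these paths meets $\Lambda_0$. This proves the claim.

### Step 4. Reconnecting the rays

For each pair $\pm v\in V$, divide the lines through $P$ parallel to $v$ into finitely many beams. Do this so that in each beam the rays with direction $v$ have a common itinerary, and so do the rays with direction $-v$.

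Each such beam produces a pair of thin beams, with directions $w$ and $\widetilde w$, say. Both cross-sections are similar to the original one with ratio $\varepsilon$. So matching the two rays that come from the same line is an isometry of cross-sections. Its linear part $A:w^\perp\to\widetilde w^\perp$ does not depend on $\varepsilon$.

Assign to each thin beam its own *pick-off point* on its axis. Join the two pick-off points of each pair by a polygonal path in $O$. Choose enough vertices, in general position, so that:

- the directions of each path span $\mathbb R^d$;
- consecutive segments, including the axes at the two ends, are not parallel;
- no vertex lies on another segment or on an axis, except that pick-off points lie on their own axes;
- if $d\ge3$, there are no other crossings.

At each vertex, including the ends, take the reflection that turns the incoming direction into the outgoing one. The product of these reflections takes $w$ to $-\widetilde w$, so it induces an isometry $w^\perp\to\widetilde w^\perp$.

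We can make this isometry equal to $A$ by using the three-mirror image inverter of classical optics. Let a segment have direction $e$, and let $e'\perp e$. Replace a short piece of the segment by the other two sides of a small triangle parallel to $\operatorname{span}(e,e')$. The product of the three new reflections fixes $e$, fixes the orthogonal complement of this plane, and has determinant $-1$. It is therefore the reflection $e'\mapsto-e'$. Since reflections generate the orthogonal group of $e^\perp$, finitely many such detours give any required correction. We place them away from all other segments and axes.

Now take $\varepsilon$ small. In each pair of thin beams choose two matched reference rays. They are within $O(\varepsilon)$ of their axes. The directions of the path span $\mathbb R^d$, so we can change its segment lengths by $O(\varepsilon)$, keeping its directions, so that it joins the two reference rays.

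Send the thin beam along this path. At each vertex, the mirror is the section of that beam by the reflecting hyperplane. The reference rays match and the linear part is $A$. Hence the beam is carried, ray by ray, onto the reversal of its partner.

Each ray then retraces its partner's path backward. It leaves $P$ along its original line, in its original direction, after a bounded number of reflections.

### Step 5. The body

Obtain $\Lambda$ from $\Lambda_0$ by truncating the cones at the secondary mirrors and adding the closed thin beams along their whole routes. Call the points of $\operatorname{int}P\setminus\Lambda$ *dark*. For small $\varepsilon$, the ball $B_r$ is dark.

We check that, near each interior point of each mirror, the back side is dark. For the walls and the primary mirrors this follows from Step 3, because the axes and paths stay away from them. For a secondary mirror, the incoming and outgoing light both lie on its convex side. The mirrors of Step 4 have size $O(\varepsilon)$, and their own beams lie in front of them. By general position, the only other light nearby consists of the neighbouring thin beams at a pick-off point. These miss the interior of the mirror, since the cross-sections have disjoint interiors.

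Let $D$ be the closure of the dark set. It is compact, semialgebraic, and the closure of its interior. So it is a body, and $B_r\subset D\subset B_1$.

Consider a ray in the interior of one of the beams of Step 4. It enters and leaves $P$ at points that have no dark points nearby. Between reflections it stays in $\operatorname{int}\Lambda$, which misses $D$. Near each reflection point, $\partial D$ coincides with the mirror. So the route we have constructed is its true billiard trajectory. Almost every other ray with direction in $V$ misses $P$. Hence $D$ is invisible in every direction of $V$.

### Step 6. Connectedness for $d\ge3$

Order the pick-off points on each axis by removing the cross-sections one at a time from the outside. That is, each removed cross-section must share part of a facet with the unbounded component of the complement of the cross-sections then present.

Since $d\ge3$, the set $O$ remains connected after the finitely many paths and axes are deleted. For small $\varepsilon$, the back of every mirror is then joined to $B_r$ through dark points, as follows.

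- For walls and primary mirrors, use the claim in Step 3.
- From a secondary mirror, go to $f$ and continue in direction $u$.
- From a mirror at an inner vertex of a path, move backward along its normal.
- From a pick-off mirror, move along the vacated prism to a level before the next pick-off point. Then move sideways, which the chosen order permits.

In each case we reach a point of $O$ at a fixed distance from the paths and axes. Finitely many fixed curves join these points to the shell around $B_r$, and these curves are dark for small $\varepsilon$.

So Step 5 applies unchanged when $D$ is the closure of the dark component containing $B_r$. This body has connected interior. Theorem 2 is proved. ∎

## References

1. A. Akopyan, A. Plakhov, *Minimal resistance of curves under the single impact assumption*, arXiv:1410.3736.
2. A. Aleksenko, A. Plakhov, *Bodies of zero resistance and bodies invisible in one direction*, Nonlinearity 22 (2009), 1247–1258.
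3. O. Angel, K. Burdzy, S. Sheffield, *Deterministic approximations of random reflectors*, arXiv:1203.0801.
4. K. Burdzy, T. Kulczycki, *Invisibility via reflecting coating*, arXiv:1205.3735.
5. P. R. Halmos, *Lectures on Ergodic Theory*, Mathematical Society of Japan, 1956.
6. R. Karasev, A. Petrunin, A. Plakhov, *An isoperimetric inequality for mean shadow*, arXiv:2606.10608.
7. U. Keich, *On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$*, Bull. London Math. Soc. 31 (1999), 213–221.
8. A. Plakhov, *Scattering in billiards and problems of Newtonian aerodynamics*, Russian Math. Surveys 64 (2009), 873–938.
9. A. Plakhov, *Newton's problem of minimal resistance under the single-impact assumption*, arXiv:1405.0122.
10. A. Plakhov, *The problem of camouflaging via mirror reflections*, arXiv:1702.04199.
11. A. Plakhov, *Plane sets invisible in finitely many directions*, arXiv:1510.06079.
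12. A. Plakhov, V. Roshchina, *Invisibility in billiards*, Nonlinearity 24 (2011), 847–854.
13. A. Plakhov, V. Roshchina, *Fractal bodies invisible in 2 and 3 directions*, Discrete Contin. Dyn. Syst. 33 (2013), 1615–1631.
14. A. Plakhov, V. Roshchina, *Invisibility in billiards is impossible in an infinite number of directions*, arXiv:1206.6965.
15. A. Plakhov, V. Roshchina, *The problem of optimal camouflaging*, arXiv:2401.08928.
16. Ya. G. Sinai, *Billiard trajectories in a polyhedral angle*, Russian Math. Surveys 33 (1978), 219–220.
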